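\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exe}[theo]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Er}{\mathrm{E}}
\newcommand{\Um}{\mathrm{Um}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\WMS}{\mathrm{WMS}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\LP}{\mathbb{L}P}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
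\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator*{\colim}{colim}

\title{Cohomotopy and unimodular rows over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Lerbet identified van der Kallen's group $\Um_n(A)/\Er_n(A)$ with a motivic cohomotopy group when $A$ is smooth over a field and has Krull dimension at most $2n-4$. We prove such a comparison for every commutative ring of stable dimension at most $2n-4$, which is the whole range of van der Kallen's construction. The coefficients are the left Kan extension of the motivic sphere $\A^n\setminus0$ from smooth algebras, and we show that this extension satisfies Nisnevich descent. With no hypothesis on $A$, the orbit set is a cohomotopy set and the Mennicke--Newman relations are exactly those imposed by the fold map. In the last section, we identify the group of weak Mennicke symbols with a stable cohomotopy group in Krull dimension at most $2n-3$.
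\end{abstract}

\section{Introduction}

\subsection*{Some history}

\paragraph*{Orbits of unimodular rows.} Let $A$ be a commutative ring and let $n\geqslant3$. The elementary group $\Er_n(A)$ acts on the set $\Um_n(A)$ of unimodular rows of length $n$. We call three orbits a \emph{Mennicke--Newman triple} if they have representatives
\[(x,a_2,\ldots,a_n),\qquad(1-x,a_2,\ldots,a_n),\qquad(x(1-x),a_2,\ldots,a_n).\]
Write $\sdim A$ for the stable rank of $A$ minus one; for Noetherian $A$, it is at most the Krull dimension. When $\sdim A\leqslant2n-4$, van der Kallen \cite{vdK89,vdK02} made $\Um_n(A)/\Er_n(A)$ into an abelian group in which the third member of such a triple is the sum of the first two.

\paragraph*{Borsuk's sum.} His model was the following recipe of Borsuk. To add two maps from $X$ to a sphere $\Sc$, lift the pair to $\Sc\vee\Sc$ and apply the fold map $\nabla$. Accordingly, we call $(\pr_1f,\pr_2f,\nabla f)$ a \emph{Borsuk triple} for any $f\in[X,\Sc\vee\Sc]$. We say that \emph{Borsuk's sum is defined} if each pair of classes in $[X,\Sc]$ extends to exactly one Borsuk triple. For the ring of continuous real functions on a finite complex, van der Kallen showed that the two additions agree \cite[Theorem 7.7]{vdK89}.

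\paragraph*{Smooth algebras.} Let $X=\Spec A$ be smooth over a field. By work of Fasel \cite{Fas}, Morel \cite{Mor} and Asok--Hoyois--Wendt \cite{AHW2}, the orbit set is $[X,\A^n\setminus0]_{\A^1}$. Asok and Fasel \cite{AF} carried Borsuk's recipe over to motivic homotopy theory, and Lerbet compared the two laws.

\begin{theor}[{\cite[Theorem 5.1]{Ler}}]
If $A$ is smooth over a field and $\dim A\leqslant2n-4$, then $\Um_n(A)/\Er_n(A)\to[X,\A^n\setminus0]_{\A^1}$ is a group isomorphism.
\end{theor}

\paragraph*{Singular rings.} One cannot simply delete the word ``smooth'': an $\A^1$-contractible surface can carry non-trivial orbits (Example \ref{cone}). The closest earlier work on singular rings that we know is Schlichting's \cite{Sch}. He represents vector bundles on Noetherian affine schemes in the Zariski topology and obtains an Euler class criterion when the residue fields are infinite. We take a different route. Bhatt and Lurie observed that connective $K$-theory is left Kan extended from smooth algebras \cite[Appendix A]{EHKSY}, and the same extension defines lisse motivic cohomology \cite{EM}. We apply it to the sphere.

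\paragraph*{The general comparison theorem.} Let $k$ be $\Z$ or a field, and let $L$ denote motivic localisation over $k$. For any $k$-algebra $A$, set
\[\Sc(A)=\colim_{B\to A}L(\A^n\setminus0)(B),\]
where $B$ runs through smooth $k$-algebras. We prove that $\Sc$ is an $(n-2)$-connected Nisnevich sheaf of spaces on every affine $k$-scheme $X$. Thus $[X,\Sc]$ and Borsuk triples make sense in the Nisnevich topos of $X$.

\begin{theor}[Theorem \ref{main}]
Let $A$ be any commutative $k$-algebra, let $X=\Spec A$ and let $n\geqslant3$. The natural map $\Psi:\Um_n(A)/\Er_n(A)\to[X,\Sc]$ is a bijection, and it identifies Mennicke--Newman triples with Borsuk triples. If $\sdim A\leqslant2n-4$, then Borsuk's sum is defined and $\Psi$ is a group isomorphism.
\end{theor}

With $k=\Z$, this covers all commutative rings, Noetherian or not. With $k$ a field and $A$ smooth, it gives back Lerbet's theorem (Corollary \ref{smooth}).

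\subsection*{Structure of the proof}

We treat together the sphere $S=\A^n\setminus0$ and the twice punctured space $W=\A^n\setminus\{0,e_1\}$. The points of $W$ are the rows that occur in Mennicke--Newman triples.
\begin{itemize}
\item In Section \ref{uni}, we show that over smooth algebras, homotopies in $S$ and $W$ come from a group $\Gamma$ of automorphisms of $\A^n$.
\item In Section \ref{coh}, we prove descent for the left Kan extensions. The difficulty is that the resolutions computing these extensions are henselian, a property which localisation destroys. The key point is that the space of simplices with a prescribed first vertex can be computed from \emph{any} smooth resolution.
\item In Section \ref{proof}, we identify $W$ with $S\vee S$ and the formula $x(1-x)$ with the fold map. Since every map to $W$ is then represented by a row, no obstruction theory is needed. This is why Krull dimension disappears from the statement.
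\end{itemize}

\subsection*{Comparing cohomotopy theories}

The last section draws two consequences. If $\dim A\leqslant2n-3$, the group $\WMS_n(A)$ of weak Mennicke symbols is the stable cohomotopy group of $X$ (Theorem \ref{stable}). If $A$ contains an infinite field of characteristic not $2$ and $\dim A\leqslant d$ with $d\geqslant2$, then $\Um_{d+1}(A)/\Er_{d+1}(A)\cong\mathrm{H}^d_\Nis(X,\mathcal{K}^\MW_{d+1})$ (Corollary \ref{mw}); for smooth $A$, this description goes back to Fasel \cite{Fas}. These two statements do use Krull dimension, and we do not claim them for stable dimension. The bound $2n-4$ in the main theorem is optimal for $n\neq4,8$, and the bound $2n-3$ is optimal for $n\neq3,7$ (Example \ref{sharp}).

\section{Some notations and facts of homotopy theory}

\paragraph*{General notations.} Rings are commutative, $k$ is $\Z$ or a field, and $n\geqslant3$. Limits and colimits of spaces are homotopical, and $|Z_\bullet|$ denotes geometric realisation. A map is \emph{$r$-connected} if its fibres are $(r-1)$-connected. A functor is \emph{finitary} if it preserves filtered colimits. An algebra is \emph{ind-smooth} if it is a filtered colimit of smooth algebras. An ind-smooth $k$-algebra is ind-smooth over $\Z$ or over a finite prime field.

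We identify the ring $B[\Delta^q]$ of the algebraic simplex with $B[t_1,\ldots,t_q]$, the first vertex being the origin. For a scheme $Y$, we set $\Sing Y(B)=|Y(B[\Delta^\bullet])|$.

\paragraph*{Nisnevich squares.} Let $R\to R'$ be étale and let $f\in R$ satisfy $R/f\cong R'/f$. The square formed by $R,R',R_f,R'_f$ is a \emph{Nisnevich square}. A functor is \emph{excisive} if it sends the zero ring to a point and Nisnevich squares to cartesian squares.

On the étale algebras over a ring, or on smooth $k$-algebras, excisive functors are the same as Nisnevich sheaves, and they extend uniquely to the corresponding non-affine schemes \cite[Sections 2.3, 3.2, 3.3]{AHW1}. If $\Sing Y$ is excisive on smooth $k$-algebras, it agrees there with $LY$ \cite[Section 2.1]{AHW2}.

Let $X$ be affine. The stalks of a sheaf on $X_\Nis$ are taken at henselian local rings. If $\dim X\leqslant d$, then $X_\Nis$ has homotopy dimension at most $d$, with no Noetherian assumption \cite[Theorem 3.18]{CM}. Hence an $r$-connected map of sheaves induces a surjection on $\pi_0$ of global sections if $d\leqslant r$, and a bijection if $d<r$.

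\paragraph*{Henselian surjections.} A surjection $B\to B/I$ is \emph{henselian} if $(B,I)$ is a henselian pair. Such maps are stable under composition. Points of smooth affine $B$-schemes lift along them \cite[Théorème I.8]{Gru}, uniquely so for étale schemes.

\begin{lem}\label{liftsquare}
If $R\to A$ is a henselian surjection, every Nisnevich square $(A\to A',f)$ is the base change of a Nisnevich square over $R$.
\end{lem}

\begin{proof}
Let $I$ be the kernel. Lift $f$ to $R$, and lift $A'$ to an étale $R$-algebra $R'$ \cite[Tag 04D1]{Stacks}. The isomorphism $A'/f\to A/f$ lifts to a retraction $R'/f\to R/f$. Hence $R'/f=R/f\times D$ with $D=ID$. Choose an element of $R'$ that maps to $(1,0)$ in $R'/f$ and to $1$ in $A'$, and invert it.
\end{proof}

\paragraph*{The lisse extension.} Let $F$ be a functor from smooth $k$-algebras to spaces. Its left Kan extension to all $k$-algebras is $F^\ell(A)=\colim_{B\to A}F(B)$. It is finitary. If $F$ is the restriction of a finitary functor, the two agree on ind-smooth algebras.

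We compute $F^\ell$ by a functorial variant of the resolutions of Mathew \cite[Appendix A]{EHKSY}. Fix an ind-smooth $k$-algebra $R$. For an $R$-algebra $A$, let $R[A]$ be the polynomial ring on the set $A$, and let $TA$ be its henselisation along the kernel of $R[A]\to A$. The rule $[a]\mapsto[[a]]$ extends uniquely to $TA\to TTA$, because $TTA\to A$ is a henselian surjection. This makes $T$ a comonad. We call $B_j=T^{j+1}A$ the \emph{standard resolution} of $A$ over $R$. Each $B_j$ is ind-étale over a polynomial $R$-algebra, and each $B_j\to A$ is a henselian surjection.

\begin{lem}\label{resolution}
The map $B_\bullet\to A$ is a weak equivalence, and $|F^\ell(B_\bullet)|\simeq F^\ell(A)$ for every $F$. If $Y$ is open in $\A^n$, then $Y^\ell(A)\simeq Y(A)$.
\end{lem}

\begin{proof}
For a smooth $R$-algebra $C$, the counit $TC\to C$ has a section $s$. Then $\varphi\mapsto T(\varphi)\circ s$ is an extra degeneracy for $\Hom_R(C,B_\bullet)\to\Hom_R(C,A)$, so this map is a weak equivalence. Taking $C=R[z]$ proves the first claim. Taking $C=R\otimes_kC_0$ proves the second for the functor corepresented by $C_0$, and every $F$ is a colimit of such functors. Finally, the kernel of $B_j\to A$ lies in the Jacobson radical. So $Y(B_\bullet)\to Y(A)$ is a base change of $B_\bullet^n\to A^n$.
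\end{proof}

\paragraph*{Realisation and fibre products.} Realisation commutes with fibre products over a simplicial space whose simplicial set of components is constant. This follows from the levelwise connected case \cite[Lemma 5.5.6.17]{HA}. We need an equivariant form.

\begin{lem}\label{transversal}
Let $Z^1\to Z^{12}\leftarrow Z^2$ be simplicial spaces, with compatible actions of simplicial group objects $K^1\to K^{12}\leftarrow K^2$. Assume that:
\begin{itemize}
\item[(a)] for each $q$, the group $\pi_0K^{12}_q$ is the product of the images of $\pi_0K^2_q$ and $\pi_0K^1_q$;
\item[(b)] the simplicial set $\pi_0Z^{12}_\bullet/\pi_0K^{12}_\bullet$ is constant.
\end{itemize}
Then $|Z^1\times_{Z^{12}}Z^2|\simeq|Z^1|\times_{|Z^{12}|}|Z^2|$.
\end{lem}

\begin{proof}
For $i\in\{1,2,12\}$, let $Q^i$ be the homotopy quotient of $Z^i$ by $K^i$, so that $Z^i$ is the fibre of $Q^i\to\mathrm{B}K^i$. Let $Z$, $Q$ and $D$ be the fibre products of the $Z^i$, the $Q^i$ and the $\mathrm{B}K^i$. Then $Z$ is the fibre of $Q\to D$. By (a), $D$ is levelwise connected, so realisation preserves all four fibre sequences. It preserves the fibre product defining $D$, and by (b) the one defining $Q$. The result follows by taking fibres.
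\end{proof}

\section{Unimodular rows}\label{uni}

Write points of $\A^n$ as $(x,a)$ with $a=(a_2,\ldots,a_n)$. The letter $Y$ stands for either $S=\A^n\setminus0$ or $W=\A^n\setminus\{0,e_1\}$, pointed by $e=(0,\ldots,0,1)$. Put $c_1=x$ if $Y=S$ and $c_1=x(1-x)$ if $Y=W$. Put $c_i=a_i$ for $i\geqslant2$. Then $Y(R)$ consists of the points of $R^n$ at which $(c_1,\ldots,c_n)$ is unimodular. There are three morphisms $W\to S$:
\[u_1(x,a)=(x,a),\qquad u_2(x,a)=(1-x,a),\qquad u_3(x,a)=(x(1-x),a).\]
The Mennicke--Newman triples are the orbits of $(u_1(w),u_2(w),u_3(w))$ for $w\in W(A)$.

The group $\WMS_n(A)$ is generated by the orbits, subject to the relations
\begin{equation}\label{MS5}
[r,a]\,[1+q,a]=[q,a]\quad\text{if $(q,a)$ is unimodular and $r(1+q)\equiv q\bmod(a)$.}
\end{equation}
We use the following results of \cite{vdK89} and \cite[Section 3]{vdK02}, in the form recorded in \cite[Section 3]{Ler}.

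\begin{theo}[van der Kallen]\label{vdK}
For every ring $A$ and every Mennicke--Newman triple $(\alpha,\beta,\gamma)$, the relation $\alpha\beta=\gamma$ holds in $\WMS_n(A)$. If $\sdim A\leqslant2n-4$, then $\WMS_n(A)$ is abelian, the map $\Um_n(A)/\Er_n(A)\to\WMS_n(A)$ is bijective, and every pair of orbits extends to a Mennicke--Newman triple.
\end{theo}

\subsection*{A group of automorphisms}

If $Y=S$, let $G=\SL_n$. If $Y=W$, let $G(R)$ be the group of $R$-automorphisms of $\A^n_R$ fixing the sections $0$ and $e_1$. In both cases $G$ is finitary and acts on $Y$.

\begin{defi}
Let $\Gamma(R)\subseteq G(R)$ be the set of values $\phi(\rho)$, where $r\geqslant0$, $\rho\in R^r$, and $\phi\in G(\Z[z_1,\ldots,z_r])$ satisfies $\phi(0)=1$. We write $w\sim w'$ if two points of $Y(R)$ lie in the same $\Gamma(R)$-orbit.
\end{defi}

This is a finitary subgroup functor which preserves surjections. For $i\neq j$, it contains the \emph{move} $\varepsilon_{ij}(\lambda)$ that adds $\lambda c_j$ to the $i$-th coordinate. Over a local ring some $c_j$ is a unit, and moves take any point to $e$. If $Y=S$, then $\Gamma=\Er_n$, since $\SL_n(\Z[z_1,\ldots,z_r])$ is generated by elementary matrices \cite{Sus}.

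The next lemma is a form of Quillen's dilation trick.

\begin{lem}\label{dilation}
Let $\phi\in G(\Z[z_1,\ldots,z_r])$. Let $M,V$ be $r$-tuples of variables and $F$ a further variable. For $N$ large,
\[\psi(M,F,V)=\phi(M/F+F^NV)\,\phi(M/F)^{-1}\]
lies in $G(\Z[M,F,V])$, and its values lie in $\Gamma$. Consequently, if $R\to R'$ is a ring map and $f\in R$ is such that $R\to R'/f$ is onto, then $\Gamma(R'_f)$ is the product of the images of $\Gamma(R')$ and $\Gamma(R_f)$.
\end{lem}

\begin{proof}
The automorphism $\phi(M/F+V)\phi(M/F)^{-1}$ and its inverse are the identity modulo $V$. Substituting $F^NV$ for $V$ therefore clears all denominators. Since $\psi(M,F,0)=1$, the values of $\psi$ lie in $\Gamma$.

Now let $\rho\in(R'_f)^r$. Choose $j$ such that $f^j\rho$ comes from $R'$. As $R\to R'/f^{j(N+1)}$ is onto, we can write $\rho=\mu/f^j+f^{jN}\nu$ with $\mu\in R^r$ and $\nu\in R'^r$. Then
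\begin{equation}\label{split}
\phi(\rho)=\psi(\mu,f^j,\nu)\,\phi(\mu/f^j).\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{hensel}
Let $B\to B/I$ be a henselian surjection. Two points of $Y(B)$ that agree modulo $I$ differ by an element of the kernel of $\Gamma(B)\to\Gamma(B/I)$. Hence $Y(B)/\Gamma(B)\to Y(B/I)/\Gamma(B/I)$ is bijective.
\end{lem}

\begin{proof}
Let $\phi$ be the product of all the one-parameter groups $\varepsilon_{ij}(\lambda)$ and $\varepsilon_{ji}(-1)\varepsilon_{ij}(\lambda)\varepsilon_{ji}(1)$, with independent parameters. We claim that their vector fields span every tangent space of $Y$. The fields $c_j\partial_i$ with $i\neq j$ do so wherever two of the $c_j$ are non-zero. At a point where only $c_j$ is non-zero, they give $\partial_i$ for $i\neq j$. Choose $i\geqslant2$ with $i\neq j$. The corresponding conjugate has tangent vector $c_j(\partial_i-\partial_j)$ there, which proves the claim.

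Let $w\equiv w'\bmod I$. By the claim, the affine $B$-scheme $\{\rho:\phi(\rho)w=w'\}$ is smooth along its $B/I$-point $\rho=0$. Invert a function that is $1$ on this point and vanishes on the non-smooth locus. The point then lifts to $B$, which proves the first assertion. The second follows because $Y(B)\to Y(B/I)$ and $\Gamma(B)\to\Gamma(B/I)$ are onto.
\end{proof}

\subsection*{Homotopies over smooth algebras}

For $Y=S$ over a field, the following is \cite[Theorem 2.1]{Fas}. The proof adapts the method of Quillen, Suslin, Lindel and Popescu \cite{Lam,Lin,Pop} to the non-linear group $\Gamma$.

\begin{prop}\label{invariance}
Let $B$ be an ind-smooth $k$-algebra and let $w\in Y(B[\Delta^q])$. Then $w=\gamma\, w(0)$ for some $\gamma\in\Gamma(B[\Delta^q])$ with $\gamma(0)=1$.
\end{prop}

\begin{proof}
It suffices to prove $w\sim w(0)$, since $\gamma$ may be replaced by $\gamma\gamma(0)^{-1}$. By induction and a limit argument, we may assume that $q=1$ and that $B$ is a domain smooth over $k_0$, where $k_0$ is $\Z$ or a finite prime field.

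(1) \emph{Let $R$ be a domain and $w\in Y(R[t])$. If $w\sim w(0)$ over $R_\m[t]$ for every maximal ideal $\m$, then $w\sim w(0)$.}

The elements $b\in R$ with $w(s+by)\sim w(s)$ over $R[s,y]$ form an ideal $J$, and we must show that $J=R$. Given $\m$, choose $f\notin\m$ with $w\sim w(0)$ over $R_f[t]$. Then $w(s+y)=\phi(\rho(y))w(s)$ over $R_f[s,y]$ for some $\phi$ and $\rho$, and $\phi(\rho(0))$ fixes $w(s)$. After replacing $f$ by a power, write $\rho(y)=(\mu+y\nu(y))/f$, with $\mu$ over $R[s]$ and $\nu$ over $R[s,y]$. Lemma \ref{dilation} gives
\[w(s+f^{N+1}y)=\psi\bigl(\mu,f,y\nu(f^{N+1}y)\bigr)\,w(s).\]
So $f^{N+1}\in J$, and $J\not\subseteq\m$.

(2) \emph{Let $O$ be a Noetherian domain of dimension at most $1$. Every $w=(x,a)$ in $Y(O[t_1,\ldots,t_r])$ is equivalent to a point of $Y(O)$.}

By prime avoidance, moves bring us to the case where $(a_2,a_3)$ is the unit ideal or has height at least $2$. Suslin's theorem says that an ideal of height greater than $\dim O$ contains a polynomial monic in $t=t_r$, after a change of variables \cite[Theorem III.3.3]{Lam}. Adding a multiple of this polynomial to $x$, we make $x$ monic of positive degree in $t$.

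Let $R$ be a local ring of $O[t_1,\ldots,t_{r-1}]$. The ring $R[t]/(c_1)$ is finite over $R$, hence semilocal. Over it, $\Er_{n-1}$ takes the unimodular row $a$ to $(0,\ldots,0,1)$. Lifting these operations and adding multiples of $c_1$, we achieve $a=(0,\ldots,0,1)$ over $R[t]$, and then $x=0$. Thus $w\sim e$ over $R[t]$. By (1), $w\sim w|_{t=0}$, and we conclude by induction on $r$.

(3) \emph{Let $C$ be a local ring of a polynomial $k_0$-algebra $D$. Then $w\sim w(0)$ for all $w\in Y(C[t])$.}

We may assume $w(0)=e$. Choose a relation $\sum b_ic_i(w)=1$, and rewrite it as
\[c_n(w)+(1-c_n(w))\sum b_ic_i(w)=1.\]
Its coefficients now have constant term $0$ or $1$, as do the coordinates of $w$. So for some $s\in D$ invertible in $C$, the point $w(st)$ lies in $Y(D[t])$. By (2), it is equivalent to a constant. Substituting $t/s$ for $t$ over $C$ gives the claim.

(4) By (1), we may replace $B$ by one of its local rings. We argue by induction on its dimension. If $\dim B\leqslant1$, apply (2) with $O=B$.

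Otherwise, there is an essentially étale local map $C\to B$ with trivial residue extension, where $C$ is as in (3) \cite{Lin,Pop}. We recall the construction. The fibre ring $\bar B$ of $B$ over $k_0$ is regular of positive dimension, and its residue field is separably generated over the prime field. Lift a separating transcendence basis and a primitive element $\theta$. Adjust $\theta$ so that its minimal polynomial, evaluated at $\theta$, is a regular parameter of $\bar B$, and complete this to a regular system of parameters. The basis, $\theta$ and the remaining parameters are the coordinates of $C$.

By the local structure of étale maps, $B=(C[z]/g)_{(\m_C,z)}$ with $h=g(0)\in\m_C$ and $g'(0)\in C^\times$. Thus $B/h=C/h$. If $h=0$, then $B=C$ and we are done. If not, assume $w(0)=e$. By induction and (1), $w=\gamma e$ over $B_h[t]$. By Lemma \ref{dilation}, $\gamma=\gamma_2\gamma_1$ with $\gamma_2\in\Gamma(B[t])$ and $\gamma_1\in\Gamma(C_h[t])$. The coordinates of $\gamma_2^{-1}w=\gamma_1e$ lie in $B[t]\cap C_h[t]=C[t]$. By faithful flatness they define a point of $Y(C[t])$, to which (3) applies.
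\end{proof}

Conversely, $\phi(t\rho)w$ is a homotopy from $w$ to $\phi(\rho)w$. Therefore
\begin{equation}\label{pi0}
\pi_0\Sing Y(B)=Y(B)/\Gamma(B)\quad\text{for every ind-smooth $B$.}
\end{equation}

\subsection*{Weak Mennicke symbols}

The next result is only used in Section \ref{comp}. It removes the dimension hypothesis from the change of presentation in \cite[Theorem 3.3]{vdK02}.

\begin{prop}\label{presentation}
For every ring $A$, the group $\WMS_n(A)$ is presented by the orbits and the relations $\alpha\beta=\gamma$, for $(\alpha,\beta,\gamma)$ a Mennicke--Newman triple.
\end{prop}

\begin{proof}
By Theorem \ref{vdK}, it suffices to show that the three orbits in \eqref{MS5} form a Mennicke--Newman triple.

First consider rows of length $2$ over any ring $R$. They are the first rows of matrices in $\SL_2(R)$, so their naive homotopy classes form a group. In this group,
\begin{equation}\label{length2}
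[x(1-x),c]=[x,c]\,[1-x,c].
\end{equation}
Indeed, if $(1-x)y+cd=1$, then
\[\bigl(x(1-x),c\bigr)\begin{pmatrix}1-x&c\\-d&y\end{pmatrix}^{-1}=\bigl(x+(1-x)cd,\;c(1-x)^2\bigr).\]
The homotopy $(x+t(1-x)cd,\,c(1-x)^2)$, followed by an elementary operation, joins this row to $(x,c)$.

Now take the data of \eqref{MS5}. Put $s=1-r$ and $y=1+q$, and choose $b_i$ with $sy+\sum a_ib_i=1$. These data, with a splitting of $(r,a)$, are classified by a smooth $\Z$-algebra. So we may assume that $A$ is smooth over $\Z$. Put $c=a_2$, $d=b_2$ and $c'=sc+(1-s)d$.

Over $R=A/(a_3,\ldots,a_n)$, the matrix $N=\left(\begin{smallmatrix}y&c\\-d&s\end{smallmatrix}\right)$ has determinant $1$. It is conjugate under $\Er_2(R)$ to its inverse transpose, whose first row is $(s,d)$. Moreover, $(1-s,c)N=(q,c)$. With \eqref{length2}, we get
\[[1-s,c']=[r,c],\qquad[s,c']=[s,d]=[y,c],\qquad[s(1-s),c']=[r,c]\,[y,c]=[q,c].\]
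Lift these homotopies to $A[t]$ and append $a_3,\ldots,a_n$. By Proposition \ref{invariance}, the point $(1-s,c',a_3,\ldots,a_n)$ of $W(A)$ gives the required triple.
\end{proof}

\section{Cohomotopy sets}\label{coh}

Let $\Yc=(\Sing Y)^\ell$; we write $\Sc$ and $\Wc$ in the two cases. Thus $\Yc=|\Yc_\bullet|$, where $\Yc_q$ is the lisse extension of $B\mapsto Y(B[\Delta^q])$.

\subsection*{Descent}

\begin{theo}\label{descent}
The functor $\Yc$ is excisive on all $k$-algebras.
\end{theo}

In particular, $\Sing Y$ agrees with $LY$ on smooth $k$-algebras, so $\Sc$ is the functor of the introduction. For $Y=S$, this special case is due to Morel and to Asok--Hoyois--Wendt \cite{Mor,AHW2}.

In the next three lemmas, fix $q\geqslant0$, an ind-smooth $k$-algebra $R$ and a point $v\in Y(R)$. For an $R$-algebra $B$, consider the set
\[P(B)=\{w\in Y(B[\Delta^q]):w(0)=v\}.\]

\begin{lem}\label{Psquare}
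Let $(E\to E',f)$ be a Nisnevich square of $R$-algebras. Let $B_\bullet$ be a simplicial $E$-algebra whose terms are ind-smooth over $R$. Then the functor $|P(B_\bullet\otimes_E-)|$ sends this square to a cartesian square.
\end{lem}

\begin{proof}
The square is cartesian in each degree, because $Y$ is a scheme. Let $K(B)$ be the group of $\gamma\in\Gamma(B[\Delta^q])$ with $\gamma(0)=1$. It acts transitively on $P(B)$ for ind-smooth $B$, by Proposition \ref{invariance}. This gives condition (b) of Lemma \ref{transversal}.

For (a), factor $\gamma\in K(B_j\otimes_EE'_f)$ as $\gamma_2\gamma_1$ by Lemma \ref{dilation}. Then $\gamma_2(0)\gamma_1(0)=1$, so $\gamma=(\gamma_2\gamma_2(0)^{-1})(\gamma_1(0)^{-1}\gamma_1)$ is a factorisation in $K$.
\end{proof}

Let $\LP$ be the non-abelian derived functor of $P$. It is the extension of $P$ from finitely generated polynomial $R$-algebras to simplicial $R$-algebras that preserves sifted colimits \cite[Section 5.5.8]{HTT}. Thus $\LP(A)=|P(D_\bullet)|$ for any polynomial resolution $D_\bullet\to A$. The following is the key lemma. Its proof is modelled on that of the localisation theorem of Morel and Voevodsky \cite{MV}.

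\begin{lem}\label{key}
For every simplicial resolution $B_\bullet\to A$ by ind-smooth $R$-algebras, there is a natural equivalence $|P(B_\bullet)|\simeq\LP(A)$.
\end{lem}

\begin{proof}
We have $\LP(A)=|\LP(B_\bullet)|$, and both $P$ and $\LP$ are finitary. So it suffices to show that $\LP(C)\to P(C)$ is an equivalence for $C$ smooth over $R$. Such a $C$ is a retract of a standard smooth algebra \cite[Tag 07CH]{Stacks}. We may therefore assume that
\[C=R[z_1,\ldots,z_r]/(g_1,\ldots,g_c),\qquad\delta=\det(\partial g_i/\partial z_j)_{i,j\leqslant c}\in C^\times.\]

Let $y=(y_1,\ldots,y_c)$ be variables, and let $\beta_\bullet\to R$ be the bar resolution of $R=R[y]/(y)$ over $R[y]$. Its terms are polynomial $R[y]$-algebras, and it has an extra degeneracy as a simplicial $R$-algebra. For an $R[y]$-algebra $E$ that is smooth over $R$, put
\[E_\bullet=E\otimes_{R[y]}\beta_\bullet,\qquad\Theta(E)=|P(E_\bullet)|.\]
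There is a natural map $\Theta(E)\to P(E/(y))$. By Lemma \ref{Psquare}, $\Theta$ is a Nisnevich sheaf on the étale site of any such $E$.

Suppose that $y$ generates the unit ideal of $E$. Then $\pi_0E_\bullet=0$, so some edge $\Delta^1\to E_\bullet$ joins $0$ to $1$. The natural map $B\times P(B)\to P(B)$ given by $(b,w)\mapsto w(bt_1,\ldots,bt_q)$ turns this edge into a homotopy from the constant map $v$ to the identity of $P(E_\bullet)$. So $\Theta(E)$ is contractible.

Thus the sheaf $\Theta$ is trivial away from the locus $y=0$. By Nisnevich descent,
\begin{equation}\label{nbhd}
\Theta(E)\simeq\Theta(E')\quad\text{whenever $E\to E'$ is étale and $E/(y)\cong E'/(y)$.}
\end{equation}

Take $E=R[z]$, with $y_i$ acting by $g_i$. It is flat over $R[y]$ near $y=0$, so $E_\bullet$ is a polynomial resolution of $C$. Hence $\Theta(E)=\LP(C)$. On the other hand, $\Theta(C[y])\simeq P(C)$ by the extra degeneracy.

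It remains to compare the two. Both $E_\delta$ and $C[y]$ are étale over $D=R[y,z_{c+1},\ldots,z_r]$. Modulo $y$, their tensor product over $D$ is $C\otimes_{D/(y)}C$, of which the diagonal $C$ is a direct factor. Invert a lift of the corresponding idempotent. We obtain an algebra $E'$ that is étale over both $E$ and $C[y]$, with $E'/(y)=C$. By \eqref{nbhd}, $\Theta(E)\simeq\Theta(E')\simeq\Theta(C[y])$, compatibly with the maps to $P(C)$.
\end{proof}

Evaluation at the first vertex gives a map $\Yc_q\to Y^\ell=Y$.

\begin{lem}\label{fibre}
The fibre of $\Yc_q(A)\to Y(A)$ over the image of $v$ is $\LP(A)$, naturally in the $R$-algebra $A$.
\end{lem}

\begin{proof}
Let $B_\bullet$ be the standard resolution of $A$ over $R$. Let $Z^{12}\subseteq Y(B_\bullet)$ and $Z^1\subseteq Y(B_\bullet[\Delta^q])$ be the parts lying over the image of $v$ in $Y(A)$, and let $Z^2=\{v\}$. By Lemma \ref{resolution}, $|Z^{12}|$ is contractible and $|Z^1|$ is the fibre in question. Also $Z^1\times_{Z^{12}}Z^2=P(B_\bullet)$.

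The simplicial group $K=\ker(\Gamma(B_\bullet)\to\Gamma(A))$ acts on $Z^1$ and $Z^{12}$. It is levelwise transitive on $Z^{12}$ by Lemma \ref{hensel}. Lemma \ref{transversal}, with $K^1=K^{12}=K$ and $K^2=1$, gives $|P(B_\bullet)|\simeq|Z^1|$. Now apply Lemma \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Clearly $\Yc(0)$ is a point. Fix a Nisnevich square $(A\to A',f)$.

We first show that each $\Yc_q$ sends it to a cartesian square. Since $Y$ does, it suffices to consider the fibres over each $v\in Y(A)$. Choose a henselian surjection $R\to A$ with $R$ ind-smooth over $k$. The point $v$ lifts to $R$, and the square lifts to a square $(R\to R',f)$ by Lemma \ref{liftsquare}. By Lemma \ref{fibre}, the square of fibres is obtained by applying $\LP$.

Let $B_\bullet\to A$ be a polynomial resolution over $R$. By flatness, its base changes to $R'$, $R_f$ and $R'_f$ are ind-smooth resolutions of $A'$, $A_f$ and $A'_f$. By Lemma \ref{key} they compute $\LP$, and by Lemma \ref{Psquare} the resulting square is cartesian.

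It remains to realise in the variable $q$. Let $\mathcal{K}_q$ be the lisse extension of $B\mapsto\Gamma(B[\Delta^q])$. By Lemma \ref{resolution}, lisse extension preserves finite products. So $\mathcal{K}_\bullet$ is a simplicial group object acting on $\Yc_\bullet$. We apply Lemma \ref{transversal} to the values at $A_f$, $A'_f$ and $A'$.

Condition (b) holds because
\[\pi_0\Yc_q(A'_f)/\pi_0\mathcal{K}_q(A'_f)=\colim_{B\to A'_f}Y(B[\Delta^q])/\Gamma(B[\Delta^q]),\]
the colimit being taken in sets. This is independent of $q$ by Proposition \ref{invariance}.

For (a), an element of $\pi_0\mathcal{K}_q(A'_f)$ is represented by a smooth $B\to A'_f$ and some $\phi(\rho)$ with $\rho\in B[\Delta^q]^r$. We may take $B$ to be the polynomial ring on the coefficients of $\rho$. As in \eqref{split}, write the images of these coefficients in the form $\mu/f^j+f^{jN}\nu$, with $\mu$ in $A$ and $\nu$ in $A'$. Then $B\to A'_f$ factors through $k[\underline\mu,F^{\pm1},\underline\nu]$, where $\underline\mu$ and $\underline\nu$ are families of variables and $F\mapsto f^j$. Over this smooth algebra,
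\[\phi(\rho)=\psi(\underline\mu(t),F,\underline\nu(t))\,\phi(\underline\mu(t)/F),\]
where $\underline\mu(t)$ and $\underline\nu(t)$ are the tuples of polynomials with those coefficients. The first factor is defined over $k[\underline\mu,F,\underline\nu]$, which maps to $A'$. The second is defined over $k[\underline\mu,F^{\pm1}]$, which maps to $A_f$. This proves (a), and the theorem.
\end{proof}

\subsection*{Connectedness of the sphere}

Over a field, the next result follows from Morel's connectivity theorem \cite{Mor}. Over $\Z$, the general connectivity theorem \cite{BK} loses one degree, so we give a direct proof. Its second half is the usual argument for Gersten injectivity over henselian local rings; compare \cite[Proposition 3.6]{BK}.

\begin{prop}\label{connected}
If $A$ is a henselian local $k$-algebra, then $\Sc(A)$ is $(n-2)$-connected.
\end{prop}

\begin{proof}
First let $O$ be a ring with finite spectrum. We claim that $\Sing S(O)$ is $(n-2)$-connected. It suffices to fill every map $\partial\Delta^q\to S(O[\Delta^\bullet])$ with $q\leqslant n-1$. Since $O[\Delta^\bullet]$ is a contractible Kan complex, the map extends to a row $(b_1,\ldots,b_n)$ over $O[\Delta^q]$. This row is unimodular modulo the ideal $J$ of the boundary.

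Now $\Spec O[\Delta^q]$ is a finite union of fibres, each an affine $q$-space over a field. By prime avoidance, we can successively change the $b_i$ modulo $J$ so that $V(b_1,\ldots,b_i)\setminus V(J)$ has dimension at most $q-i$ in each fibre. As $n>q$, the row becomes unimodular. This proves the claim.

By the standard resolution over $k$, it suffices to treat a henselian local ring $B$ that is ind-étale over a polynomial ring $k[z]$, in possibly infinitely many variables. Let $0\leqslant i\leqslant n-2$ and $\alpha\in\pi_i\Sing S(B)$. Let $\p\subset k$ be the prime below the maximal ideal $\m$ of $B$.

The localisation of $k[z]$ at $\p k[z]$ is a field or a discrete valuation ring, and étale algebras over it have finite spectrum. By the claim, $\alpha$ dies in $B_g$ for some $g\in k[z]\setminus\p k[z]$. Kronecker substitution gives exponents $N_j\geqslant1$ such that $\tilde g=g((z_j+t^{N_j})_j)\in B[t]$ is non-zero modulo $\m$.

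Let $B'$ be the henselisation of $B[t]$ at $(\m,t)$. The substitution $z_j\mapsto z_j+t^{N_j}$ extends to a map $h:B\to B'$ that is the identity modulo $t$, because $B$ is ind-étale over $k[z]$. The ring $B[t]/\tilde g$ is quasi-finite over the henselian ring $B$ at $(\m,t)$. So its localisation there is finite over $B$ and equals $B'/\tilde g$. By Nakayama's lemma, $\tilde gB'$ contains a monic polynomial $\omega\in B[t]$ that is congruent to a power of $t$ modulo $\m$.

Then $B[t]/\omega\cong B'/\omega$, so $(B[t]\to B',\omega)$ is a filtered colimit of Nisnevich squares. The class $h_*\alpha$ dies in $B'_\omega$. By Theorem \ref{descent}, some $\beta\in\pi_i\Sing S(B[t])$ restricts to $h_*\alpha$ on $B'$ and is trivial on $B[t]_\omega$. We have $\beta|_{t=0}=\alpha$. Since $\omega(1)$ is a unit, $\beta|_{t=1}$ is trivial. By $\A^1$-invariance of $\Sing S$, the class $\alpha$ is trivial.
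\end{proof}

\subsection*{Restriction to an affine scheme}

Let $X=\Spec A$. For a Nisnevich sheaf $F$ on smooth $k$-schemes, let $F_X$ be the sheaf on $X_\Nis$ associated with the restriction of $F^\ell$ to étale $A$-algebras. Lisse extension preserves colimits of presheaves, and it sends a smooth affine scheme to its functor of points. After sheafification, it therefore sends Nisnevich squares to pushouts. It follows that $F\mapsto F_X$ preserves colimits of sheaves, and in particular wedges.

By Theorem \ref{descent}, $(LY)_X$ is just the restriction of $\Yc$, and we denote it by $\Yc$ again. For a sheaf $\mathcal{F}$ on $X_\Nis$, we write $[X,\mathcal{F}]$ for $\pi_0$ of its space of global sections. Borsuk triples in $[X,\Sc]$ are defined as in the introduction, with the wedge formed in sheaves on $X_\Nis$.

\section{A cohomotopical description of the orbit group of any ring}\label{proof}

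The map $S(A)=S^\ell(A)\to[X,\Sc]$ induces the map $\Psi$ of the following statement.

\begin{theo}\label{main}
Let $k$ be $\Z$ or a field, let $A$ be a commutative $k$-algebra with spectrum $X$, and let $n\geqslant3$.
\begin{enumerate}
\item The map $\Psi:\Um_n(A)/\Er_n(A)\to[X,\Sc]$ is a bijection.
\item Three orbits form a Mennicke--Newman triple if and only if their images form a Borsuk triple.
\item If $\sdim A\leqslant2n-4$, then Borsuk's sum is defined on $[X,\Sc]$, and $\Psi$ is an isomorphism from van der Kallen's group onto the resulting group.
\end{enumerate}
\end{theo}

\subsection{Bijectivity of $\Psi$}

\begin{prop}\label{bijection}
For $Y=S$ and for $Y=W$, the map $Y(A)\to[X,\Yc]$ induces a bijection $Y(A)/\Gamma(A)\cong[X,\Yc]$.
\end{prop}

\begin{proof}
By Theorem \ref{descent}, $[X,\Yc]=\pi_0\Yc(A)$. Let $B_\bullet$ be the standard resolution over $k$. By Lemma \ref{resolution} and \eqref{pi0}, this set is the coequaliser of
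\[Y(B_1)/\Gamma(B_1)\rightrightarrows Y(B_0)/\Gamma(B_0).\]
Both terms map bijectively to $Y(A)/\Gamma(A)$ by Lemma \ref{hensel}.
\end{proof}

For $Y=S$ we have $\Gamma=\Er_n$, so this proves the first assertion of Theorem \ref{main}.

\subsection{Compatibility of $\Psi$ with sums}

The link between the formula $x(1-x)$ and Borsuk's sum in topology is an observation of Gabber, reported in \cite[Section 3]{vdK02}. Lerbet \cite{Ler} realises the fold map on an open subset of $S\times S$ that approximates the wedge. The scheme $W$ is an exact model.

\begin{lem}\label{wedge}
In Nisnevich sheaves on smooth $k$-schemes, the map $W\to LW$ factors as
\[W\longrightarrow LS\vee LS\overset{\iota}{\longrightarrow}LW,\]
where $\iota$ is a motivic equivalence. The composites of $\iota$ with $Lu_1$, $Lu_2$ and $Lu_3$ are homotopic to $\pr_1$, $\pr_2$ and $\nabla$.
\end{lem}

\begin{proof}
Let $S'=\A^{n-1}\setminus0$, pointed by $e'=(0,\ldots,0,1)$. Let $C_Y\subset\A^1$ be the open set where $c_1$ is invertible. Then $Y$ is covered by $C_Y\times\A^{n-1}$ and $\A^1\times S'$. The subsheaf
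\[N_Y=(C_Y\times\A^{n-1})\cup(\A^1\times e')\]
is a pushout along $C_Y\times e'$, so it is motivically contractible. Hence the quotient map
\[Y\longrightarrow Y/N_Y\cong(\A^1/C_Y)\wedge S'\]
is a motivic equivalence. The $u_i$ send $N_W$ into $N_S$. On the quotients they are induced by the maps $\bar u_i:\A^1/C_W\to\A^1/\mathbb{G}_m$ given by $x$, $1-x$ and $x(1-x)$.

The line is covered by $D(1-x)$ and $D(x)$, which meet in $C_W$. Therefore
\[\A^1/C_W=D(1-x)/C_W\;\vee\;D(x)/C_W.\]
By excision, $\bar u_1$ is an isomorphism on the first summand, and it is constant on the second. The reverse holds for $\bar u_2$. So $\A^1/C_W\cong\A^1/\mathbb{G}_m\vee\A^1/\mathbb{G}_m$, with projections $\bar u_1$ and $\bar u_2$.

Let $U=D(1-tx)\subset\A^2$. It contains the line $x=0$, so $U/(U\cap D(x))\cong(\A^1/\mathbb{G}_m)\wedge\A^1_+$ by excision. The function $x(1-tx)$ on $U$ thus gives a pointed $\A^1$-homotopy from the identity to the restriction of $\bar u_3$ to the first summand. The symmetry $x\mapsto1-x$ treats the second summand. Hence $\bar u_3$ is $\A^1$-homotopic to the fold map.

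With $Z=S/N_S$, the required factorisation is $W\to Z\vee Z\to LZ\vee LZ\to L(Z\vee Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove the last two assertions. Apply $(-)_X$ to Lemma \ref{wedge}. We get maps
\[W(A)\longrightarrow[X,\Sc\vee\Sc]\longrightarrow[X,\Wc]\xrightarrow{(u_1,u_2,u_3)}[X,\Sc]^3.\]
The composite of the first two is surjective by Proposition \ref{bijection}. So $W(A)$ and $[X,\Sc\vee\Sc]$ have the same image in $[X,\Sc]^3$. The image of $W(A)$ is the set of Mennicke--Newman triples, transported by $\Psi$. The composite of the last two maps is $(\pr_1,\pr_2,\nabla)$, so the image of $[X,\Sc\vee\Sc]$ is the set of Borsuk triples. This is the second assertion.

If $\sdim A\leqslant2n-4$, Theorem \ref{vdK} shows that each pair of orbits $(\alpha,\beta)$ extends to exactly one Mennicke--Newman triple, namely $(\alpha,\beta,\alpha+\beta)$. The third assertion now follows from the first two.
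\end{proof}

For smooth algebras we recover Lerbet's theorem, under a weaker hypothesis.

\begin{cor}\label{smooth}
Let $X=\Spec A$ be smooth over a field $k$, of $\A^1$-cohomological dimension at most $2n-4$. Then Mennicke--Newman triples define an abelian group law on $\Um_n(A)/\Er_n(A)$, and $\Psi$ is an isomorphism onto the group $[X,\A^n\setminus0]_{\A^1}$ of Asok and Fasel.
\end{cor}

\begin{proof}
Here $[X,\Sc]=[X,S]_{\A^1}$, and $[X,\Wc]=[X,S\vee S]_{\A^1}$ by Lemma \ref{wedge}. By \cite[Propositions 1.2.3 and 1.2.5]{AF}, the latter set maps bijectively to $[X,S]_{\A^1}^2$, and $\nabla$ then defines the abelian group law. Now use Proposition \ref{bijection} and Lemma \ref{wedge}.
\end{proof}

\section{Comparison with other theories}\label{comp}

\subsection{Stable cohomotopy}

For a pointed sheaf $Z$ on $X_\Nis$, let $QZ=\colim_i\Omega^i\Sigma^iZ$. The \emph{stable cohomotopy group} of $X$ is the abelian group $[X,Q\Sc]$. Let $\sigma:\Sc\to Q\Sc$ be the natural map.

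\begin{theo}\label{stable}
If $A$ has Krull dimension at most $2n-3$, then $\sigma\Psi$ induces an isomorphism $\WMS_n(A)\cong[X,Q\Sc]$. If $\dim A\leqslant2n-4$, then $\sigma\Psi$ is bijective on $\Um_n(A)/\Er_n(A)$.
\end{theo}

\begin{proof}
Put $m=n-1\geqslant2$. By Proposition \ref{connected}, the stalks of $\Sc$ are $(m-1)$-connected. By Freudenthal's theorem, $\sigma$ is $(2m-1)$-connected. So it is onto on $[X,-]$ when $\dim A\leqslant2m-1=2n-3$, and bijective when $\dim A\leqslant2n-4$.

The unit constraints of the addition on $Q\Sc$ give a commutative square
\[\begin{array}{ccc}
\Sc\vee\Sc&\xrightarrow{\ \nabla\ }&\Sc\\
\downarrow&&\downarrow\\
\Sc\times\Sc&\xrightarrow{\sigma+\sigma}&Q\Sc.
\end{array}\]
We claim that the map from $\Sc\vee\Sc$ to the fibre product is $(2m-1)$-connected. This can be checked on a stalk $Z$. The pushout of $Z\times Z\leftarrow Z\vee Z\to Z$ is the second stage $J_2Z$ of the James construction. By the Blakers--Massey theorem, $Z\vee Z\to(Z\times Z)\times_{J_2Z}Z$ is $(3m-2)$-connected. The map $J_2Z\to\Omega\Sigma Z\to QZ$ is $2m$-connected. So replacing $J_2Z$ by $QZ$ changes the fibre product by a $(2m-1)$-connected map. This proves the claim.

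Hence, for $\dim A\leqslant2n-3$,
\begin{equation}\label{criterion}
(\alpha,\beta,\gamma)\text{ is a Borsuk triple}\iff\sigma\alpha+\sigma\beta=\sigma\gamma.
\end{equation}
By Proposition \ref{presentation} and Theorem \ref{main}, $\WMS_n(A)$ is generated by symbols $[\alpha]$ for $\alpha\in[X,\Sc]$, with one relation for each Borsuk triple. So $\sigma$ induces a homomorphism $\WMS_n(A)\to[X,Q\Sc]$.

The triple $(*,*,*)$ shows that $[*]=1$. If $\sigma\alpha=\sigma\alpha'$, then $(\alpha,*,\alpha')$ is a Borsuk triple by \eqref{criterion}, so $[\alpha]=[\alpha']$. Thus $\sigma\alpha\mapsto[\alpha]$ is a well-defined map $[X,Q\Sc]\to\WMS_n(A)$. It is a homomorphism by \eqref{criterion}, and it is inverse to the previous one.
\end{proof}

\subsection{Milnor--Witt cohomology}

For a ring $R$, let $K_*^\MW(R)$ be the graded ring defined by Morel's generators $\eta$ and $[a]$, for $a\in R^\times$, and by his relations \cite[Definition 3.1]{Mor}. Let $\mathcal{K}_*^\MW$ be the associated Nisnevich sheaf.

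\begin{cor}\label{mw}
Let $A$ be an algebra over an infinite field $k$ of characteristic not $2$. If $\dim A\leqslant d$ and $d\geqslant2$, then
\[\Um_{d+1}(A)/\Er_{d+1}(A)\cong\mathrm{H}^d_\Nis(X,\mathcal{K}_{d+1}^\MW),\]
and this bijection takes the third member of a Mennicke--Newman triple to the sum of the first two.
\end{cor}

\begin{proof}
Take $n=d+1$. By Proposition \ref{connected}, the first Postnikov map $\Sc\to K(\pi_d\Sc,d)$ is $(d+1)$-connected. So $[X,\Sc]\cong\mathrm{H}^d_\Nis(X,\pi_d\Sc)$. Like any pointed map to an infinite loop sheaf, this map takes Borsuk triples to sums. It remains to identify the sheaf $\pi_d\Sc$.

On smooth $k$-schemes, the sheaf $\pi_dLS$ is Morel's unramified sheaf $\mathbf{K}_n^\MW$ \cite[Theorem 6.40]{Mor}. For an $A$-algebra $A'$ with standard resolution $B_\bullet$ over $k$, write $\mathrm{cq}(H)$ for the coequaliser of $H(B_1)\rightrightarrows H(B_0)$. There are natural maps of finitary functors of $A'$:
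\[\pi_d\Sc(A')\leftarrow\mathrm{cq}(\pi_d\Sing S)\to\mathrm{cq}(\mathbf{K}_n^\MW)\leftarrow\mathrm{cq}(K_n^\MW)\to K_n^\MW(A').\]
We check that they are bijective when $A'$ is henselian local, in which case the $B_j$ are too.

The first is bijective because the spaces $\Sing S(B_j)$ are $(d-1)$-connected. The second is bijective by Morel's theorem. For the third, $K_n^\MW$ and $\mathbf{K}_n^\MW$ agree on regular local rings containing an infinite field of characteristic not $2$ \cite[Section 6]{GSZ}, and we pass to filtered colimits. For the last, every generator and every defining relation of $K_*^\MW(A')$ lifts to $B_0$. Two lifts of a unit are identified in the coequaliser, since $B_1\to B_0\times_{A'}B_0$ is onto.
\end{proof}

\subsection{Limits of the comparison}

The first example shows that no $\A^1$-invariant theory can replace $\Sc$.

\begin{exe}\label{cone}
Let $n=3$ and $A=\C[x,y,z]/(x^4+y^4+z^4)$, so that $\dim A=2=2n-4$. The grading gives a homotopy from any unimodular row to a constant one, and hence to $e$.

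Nevertheless $\Um_3(A)/\Er_3(A)$ is non-trivial. Otherwise we would have $\SL_3(A)=\SL_2(A)\Er_3(A)$. By stability, $SK_1(A)$ would then consist of classes of matrices in $\SL_2(A)$. These have Adams weight $2$, as does the universal class in the reduced $K_1$ of the variety $\SL_2$. But by \cite[Introduction]{CHWW}, the weight $3$ part of $SK_1(A)$ is
\[\Omega^2_{\C/\mathbb{Q}}\otimes\bigoplus_{t\geqslant1}\mathrm{H}^1(C,\mathcal{O}(t)),\]
where $C$ is the Fermat quartic. This group is non-zero because $\mathcal{O}(1)=\omega_C$.
\end{exe}

The second example transfers classical obstructions from topology, in the spirit of \cite[Section 7]{vdK89}. We use Adams's theorem \cite{Ada} that the Whitehead square $[\iota_r,\iota_r]\in\pi_{2r-1}(S^r)$ vanishes only for $r=1,3,7$. On real points, $W(\R)\simeq S^{n-1}\vee S^{n-1}$, and $u_1,u_2,u_3$ become the two projections and the fold map.

\begin{exe}\label{sharp}
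(a) Let $n\neq4,8$. Let $A$ be the coordinate ring of the real sphere $M=S^{2n-3}$, localised at the functions with no zero on $M$. It has dimension $2n-3$. By polynomial approximation, some $w\in W(A)$ represents the Whitehead product of the two summands.

The rows $u_1(w)$ and $u_2(w)$ are null-homotopic on $M$, so they are elementarily trivial over the ring of continuous functions. Approximating the elementary operations makes their last entries units of $A$. So both are trivial in $\Um_n(A)/\Er_n(A)$. But $u_3(w)$ represents $[\iota_{n-1},\iota_{n-1}]\neq0$. Hence the pair $(*,*)$ extends to two different triples, and Borsuk's sum is not defined.

(b) Let $n\neq3,7$, and let $A$ be the coordinate ring of $M=S^{n-1}\times S^{n-1}$. It has dimension $2n-2$. By Proposition \ref{presentation}, taking real points gives a homomorphism $\WMS_n(A)\to[M,\Omega\Sigma S^{n-1}]$.

The commutator of the two projections of $M$ is the pullback, along $M\to S^{2n-2}$, of the adjoint of $\pm[\iota_n,\iota_n]$. This pullback is injective because $\Sigma M$ splits as a wedge of spheres. So $\WMS_n(A)$ is not abelian, and Theorem \ref{stable} does not extend to dimension $2n-2$.
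\end{exe}

\end{document}
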